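\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ev}{ev}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Pro}[Thm]{Problem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{Collections of Hypersurfaces Containing a Variety of Given Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study, in characteristic zero, the locus of $k$-tuples of hypersurfaces in $\PP^r$ whose intersection contains a variety of unexpectedly large dimension $b$ and of degree at least $e$. For all degrees $2\le d_1\le\dots\le d_k$ and all $e\le d_k$, we find its codimension and all of its largest components. These come from an explicit list of complete intersections. We do the same for every $e$ when $d_1\ge 16(r+4)$, and we show by example that some restriction is necessary. As an application, we find the two largest components of the locus of improper intersections in all degrees, and the exact value of a gap estimated by Tseng.
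\end{abstract}
\maketitle

\section{Introduction}
When hypersurfaces meet in excess dimension, one can ask how complicated the excess is likely to be. Tseng \cite{T1} showed, in a range of degrees, that the cheapest way for them to share a curve is to share a line. This paper determines the cheapest way to share a variety of given dimension whose degree is at least a given number.

\subsection{Problem statement}
We work over an algebraically closed field $K$ of characteristic zero, and varieties are integral. Fix
\[1\le b<r,\qquad c=r-b,\qquad k>c,\qquad 2\le d_1\le\dots\le d_k.\]
Let $W$ be the space of tuples $F=(F_1,\dots,F_k)$ of forms of degrees $d_1,\dots,d_k$ on $\PP^r$. Let $Z_{b,e}\subset W$ be the closure of the set of $F$ such that $V(F)$ contains a $b$-dimensional variety of degree at least $e$. Thus $Z_b:=Z_{b,1}$ is the locus where $\dim V(F)\ge b$.

\begin{Thm}[{\cite[Theorems 1.3 and 4.5]{T1}}]\label{tseng}
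Let $b=1$ and assume $d_i\le d_1+(i-1)\binom{d_1}{2}$ for all $i$. The tuples vanishing on a line form the only largest component of $Z_1$. All other components are smaller in dimension by at least $r-1$ if $k=r$, and by at least $d_1(k-2)-r+3$ if $k>r$.
\end{Thm}

The two assertions concern the cases $e=1$ and $e=2$ of the following problem.

\begin{Pro}\label{prob}
Find the codimension and the largest components of $Z_{b,e}$.
\end{Pro}

\subsection{Results and applications}
\begin{Def}
For $0\le f<c$ and $1\le\epsilon\le d_{k-f}$, the \emph{standard locus} $\Sigma_b(f,\epsilon)$ is the closure of the set of tuples lying in an ideal generated by $c$ forms of degrees
\[(1,\dots,1,\epsilon,d_{k-f+1},\dots,d_k).\]
Its \emph{weight} is the product of these degrees. For $0\le f\le c$, we write $L_b(f)$ for the locus given by the degrees $(1,\dots,1,d_{k-f+1},\dots,d_k)$, and we put $L_r(0)=\{0\}$.
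\end{Def}

These loci are irreducible, with $\Sigma_b(f,1)=L_b(f)$ and $\Sigma_b(f,d_{k-f})=L_b(f+1)$. The tuples in $\Sigma_b(0,e)$ vanish on a hypersurface of degree $e$ in some $\PP^{b+1}$. Let $\tau_f$ be the number of pairs $i\le k-f<j$ with $d_i=d_j$. By Lemma \ref{standard}, the codimensions of $L_b(f)$ and $\Sigma_b(0,e)$ are
\begin{align*}
\lambda_f&=\sum_{i=1}^{k-f}\binom{d_i+b+f}{b+f}-(b+f+1)(c-f)-\tau_f,\\
\gamma_e&=\sum_{i=1}^k(M_{d_i}-M_{d_i-e})-M_e+1-(b+2)(c-1)\quad(e\ge2),\qquad \gamma_1=\lambda_0.
\end{align*}
Here $M_t=\binom{t+b+1}{b+1}$ for $t\ge0$, and $M_t=0$ for $t<0$.

\begin{Thm}\label{main}
If $1\le e\le d_k$, then
\[\codim Z_{b,e}=\min\{\gamma_e,\lambda_1,\dots,\lambda_c\}.\]
The largest components of $Z_{b,e}$ are those among $\Sigma_b(0,e),L_b(1),\dots,L_b(c)$ that attain the minimum.
\end{Thm}

The bound on $e$ can be dropped if $d_1$ is large enough, however far apart the $d_i$ are.

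\begin{Thm}\label{alle}
Suppose $d_1\ge16(r+4)$. For every $e\ge1$, the largest components of $Z_{b,e}$ are the loci of least codimension among the $\Sigma_b(f,\epsilon)$ of weight at least $e$ and the $L_{b+1}(f)$, $0\le f<c$.
\end{Thm}

One would like Theorem \ref{alle} to hold with no hypothesis. This is false, already for $e=d_k+1$ (Section \ref{counter}). The constant $16(r+4)$ is not optimized, and Problem \ref{prob} remains open when $e>d_k$ and $d_1<16(r+4)$.

\subsubsection{The second largest component}
Our application gives the exact form of the gap in Theorem \ref{tseng}, for all dimensions and degrees.

\begin{Thm}\label{second}
\begin{enumerate}
\item Each nonstandard component of $Z_b$ has strictly smaller dimension than at least two standard components.
\item The tuples in $Z_b$ that vanish on no $b$-plane have codimension exactly $\min\{\gamma_2,\lambda_1,\dots,\lambda_c\}$.
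\item Let $b=1$, $r\ge3$ and $d_1=\dots=d_k=d$. The tuples vanishing on a conic form the unique second largest component of $Z_1$. Its dimension is $\dim Z_1-(kd-r-1)$.
\end{enumerate}
\end{Thm}

\subsection{Previous work}
Besides Theorem \ref{tseng}, the paper \cite{T1} finds the second largest component for the degrees $(2,3,\dots,r+1)$. In \cite{T2}, Tseng shows for all degrees that lines give the largest component of $Z_1$, once one removes the tuples whose first $k-1$ forms vanish on a surface. In \cite{T3}, he shows that any fixed number of leading components of $Z_b$ are ordered by Hilbert polynomials after all the degrees are increased by a sufficiently large integer. These results hold in every characteristic, whereas our proofs use characteristic zero.

Related asymptotic results are due to Bruce and Erman \cite{BE} over finite fields, and to Slavov \cite{Sl} for singular loci of hypersurfaces.

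\subsection{Proof idea}
We first discard forms that serve only to cut down a larger excess component. This leaves a variety $Y$ that we call primitive. If $Y$ is linear or is a hypersurface in its span, the tuple lies in a standard locus. Otherwise we restrict to the span, as in \cite{Pu,T1}, and bound the number of moduli of $Y$ in two ways.

The first bound is effective when $\deg Y$ is small. It counts adjoints of a projection of $Y$. For curves this idea is classical, and it is close to the estimates for Chow varieties in \cite{EH}; see \cite{Le} for higher dimensions.

The second bound is the main step, and it is effective when $\deg Y$ is large. All tangent vectors $(G_i)$ to the locus of tuples satisfy a relation $\sum m_iG_i=0$ along $Y$. We count the resulting conditions by Castelnuovo's argument, and an induction handles linear dependence among the $m_i$. Together the two bounds cover all degrees.

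\section{Examples}
\subsection{Degrees $(3,4,5,6)$ in $\PP^4$}
This is the example of \cite[Section 2]{T1}, where the second largest component of $Z_1$ is shown to have codimension at least $25$. We have
\[(\gamma_1,\dots,\gamma_6)=(16,29,39,44,44,40),\qquad(\lambda_1,\lambda_2,\lambda_3)=(40,51,35).\]
So the second largest component has codimension $29$ and comes from conics. For $3\le e\le6$, the largest component of $Z_{1,e}$ is $\{F_1=0\}$, of codimension $35$.

\subsection{Five quadrics in $\PP^5$}\label{counter}
Take $b=1$ and $e=3$. Twisted cubics in $\PP^5$ form a family of dimension $20$, and each imposes $7$ conditions on quadrics. So the tuples vanishing on one have codimension $35-20=15$.

The standard loci of weight at least $3$ are $L_1(2),L_1(3),L_1(4)$, of codimensions $16,19,17$. The loci $L_2(f)$ have codimensions $21,28,34,36$. Hence none of these is a largest component of $Z_{1,3}$.

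\section{General Argument}
We use the following notation.
\begin{enumerate}
\item $S_d$ is the space of forms of degree $d$ on the ambient space, and $I_Y(d)\subset S_d$ consists of those vanishing on $Y$.
\item $N_t=\binom{t+b}{b}$ for $t\ge0$ and $N_t=0$ for $t<0$. Thus $M_t=N_0+\dots+N_t$.
\item If a closed set $X$ contains a variety $Y$, then $\dim_YX$ is the largest dimension of a component of $X$ containing $Y$. It is upper semicontinuous when $Y$ varies flatly.
\item $G$ is the product of general linear groups that acts on $W$ by recombining forms of equal degree.
\end{enumerate}

\subsection{Definitions}
A \emph{family} is a locally closed subvariety $\cH$ of the Hilbert scheme whose members are varieties with a common Hilbert function $h$. We freely replace $\cH$ by a dense open subset. Put
\[\Psi(\cH)=\sum_{i=1}^kh(d_i)-\dim\cH.\]
The \emph{pairs} $(F,Y)$ with $Y\in\cH$ and $Y\subset V(F)$ form a vector bundle over $\cH$, of total dimension $\dim W-\Psi(\cH)$. Its image $Z(\cH)\subset W$ therefore satisfies
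\begin{equation}\label{count}
\codim Z(\cH)\ge\Psi(\cH),
\end{equation}
with equality if $Y$ is a component of $V(F)$ for the general pair.

\begin{Def}
A pair $(F,Y)$ is \emph{primitive} if $Y$ is a component of $V((gF)_1,\dots,(gF)_{k-1})$ for every $g\in G$. A family is \emph{primitive} if each member belongs to a primitive pair.
\end{Def}

The zero set in this definition depends only on a hyperplane in the space of combinations of the forms of degree $d_k$. These hyperplanes form a projective space, so primitivity is an open condition.

In the rest of this section, $Y$ is a nondegenerate variety of dimension $b$ and degree $e$ in $\PP^{b+q}$, where $q\ge1$, and $\cH$ is a family of such varieties. In particular $e\ge q+1$.

\subsection{Castelnuovo's argument with coefficients}
For $1\le n\le q+1$, put
\[t_{n,\nu}=\max\{0,\lceil(\nu+1-n)/q\rceil\},\qquad t_\nu=t_{1,\nu}=\lceil\nu/q\rceil,\qquad H_n(d)=\sum_{\nu=0}^{e-1}N_{d-t_{n,\nu}}.\]
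So $H_n(d)$ is the sum of the first $e$ terms of the sequence
\begin{equation}\label{seq}
\underbrace{N_d,\dots,N_d}_{n},\ \underbrace{N_{d-1},\dots,N_{d-1}}_{q},\ \underbrace{N_{d-2},\dots,N_{d-2}}_{q},\ \dots
\end{equation}
In particular $H_{n+1}(d)\le H_n(d)+N_d$.

\begin{Lem}\label{cast}
Let $R$ be the homogeneous coordinate ring of $Y$, and let $m_1,\dots,m_n\in K(Y)$ be linearly independent over $K$, with $n\le q+1$. For general linear forms $x_0,\dots,x_b$, there are elements $z_\nu\in\sum_im_iR_{t_{n,\nu}}$, $0\le\nu<e$, that are linearly independent over $K[x_0,\dots,x_b]$. Hence
\[\dim\sum_im_iR_d\ge H_n(d),\qquad h_Y(d)\ge H_1(d).\]
Moreover,
\begin{equation}\label{delta}
h_Y(d)-h_Y(d-1)\ge\sum_{\nu<e}(N_{d-t_\nu}-N_{d-t_\nu-1}).
\end{equation}
\end{Lem}

\begin{proof}
The general $q$-plane $\Lambda=V(x_1,\dots,x_b)$ meets $Y$ transversally in points $p_0,\dots,p_{e-1}$. Any $q+1$ of them are linearly independent, by the general position theorem \cite[III.1]{ACGH}.

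The choices of $n$ independent points of $Y$ and a $q$-plane through them form an irreducible variety. Its dimension is $nb+(q+1-n)b$, which is the dimension of the Grassmannian of $q$-planes. The determinant of the values of the $m_i$ at the $n$ points is a nonzero rational function on this variety. So it is defined and nonzero at any $n$ of the $p_\nu$.

We can therefore find $z_\nu$ that vanishes at $p_0,\dots,p_{\nu-1}$ but not at $p_\nu$. Take a combination of the $m_i$ vanishing at up to $n-1$ of these points, and multiply it by $t_{n,\nu}$ linear forms, each vanishing at up to $q$ more.

The values of the $z_\nu$ on the fiber $Y\cap\Lambda$ of $x\colon Y\to\PP^b$ form an invertible matrix. The same then holds on a general fiber, which proves independence. It also holds over a general point of $V(x_b)$. So for $n=1$ and $m_1=1$, the $z_\nu$ stay independent over $K[x_0,\dots,x_{b-1}]$ in $R/x_bR$. This gives \eqref{delta}.
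\end{proof}

\subsection{Case of low degree}
\begin{Lem}\label{low}
We have $\dim\cH\le\sum_{\nu<e}N_{t_\nu+1}+(q-1)(e+b)$.
\end{Lem}

\begin{proof}
Choose general coordinates $x_0,\dots,x_b,y_1,\dots,y_q$. A general member $Y$ is finite over $\PP^b$. It maps birationally onto a hypersurface $\Pi_Y(x,y_1)=0$, where $\Pi_Y$ is monic of degree $e$ in $y_1$.

A member with given $\Pi_Y$ is determined by $q-1$ sections of $\mathcal O(1)$ on the normalization of this hypersurface. The space of sections has dimension at most $e+b$, since it maps the normalization onto a nondegenerate $b$-fold of degree $e$. It remains to bound the number of parameters on which $\Pi_Y$ depends.

Let $K'=K(\cH)$. Let $R$ be the coordinate ring of the generic member, and $\Pi$ its polynomial. Lemma \ref{cast} gives forms $z_\nu$ of degree $t_\nu$ that are a basis of $\operatorname{Frac}R$ over $K'(x)$. Extend each $K$-derivation $\partial$ of $K'$ to the algebraic closure of $K'(x)$ by $\partial x_i=0$. Differentiating $\Pi(x,y_1)=0$ shows that $\partial y_1$ is homogeneous of degree $1$, and that it vanishes exactly when $\partial$ kills the coefficients of $\Pi$.

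We claim that $\Tr(z_\nu\,\partial y_1)\in K'[x]$, where $\Tr$ is the trace to $K'(x)$. Let $O$ be the localization of $K'[x]$ at a prime of height one. Then $R\otimes O$ is free over $O$. Let $A$ and $B$ be the matrices of multiplication by $z_\nu$ and $y_1$. Diagonalize them simultaneously over the algebraic closure, with $B=Q\Delta Q^{-1}$. Then
\[\partial B=Q(\partial\Delta)Q^{-1}+[(\partial Q)Q^{-1},B].\]
Since $AB=BA$, the commutator does not contribute to the trace of $A\,\partial B$. That trace therefore equals $\Tr(z_\nu\,\partial y_1)$, and it lies in $O$. The claim follows.

We obtain a $K'$-linear map
\[\partial\mapsto(\Tr(z_\nu\,\partial y_1))_\nu\in\bigoplus_{\nu<e}K'[x]_{t_\nu+1}.\]
Its kernel consists of the derivations killing the coefficients of $\Pi$. So these coefficients have transcendence degree at most $\sum_\nu N_{t_\nu+1}$.
\end{proof}

\subsection{Case of high degree}
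\begin{Prop}\label{core}
Let $d\ge2$, and suppose the members of $\cH$ sweep out a projective variety $X$ of dimension $b+j$. Assume that for each $Y\in\cH$ and each variety $Y'$ of dimension $b+1$ with $Y\subset Y'\subset X$, the restriction of $I_Y(d)$ to $Y'$ has dimension at least $2$. Then
\[(j+1)h(d)-\dim\cH\ge H_{j+1}(d).\]
\end{Prop}

\begin{proof}
We induct on $j$. The case $j=0$ is Lemma \ref{cast}. Let $j\ge1$ and $n=j+1\le q+1$, and abbreviate $h=h(d)$ and $H_i=H_i(d)$. We consider pairs $(F,Y)$ with $F\in I_Y(d)^n$.

\emph{Step 1: for a general pair and every $g\in GL_n$, the variety $Y$ is a component of $X\cap V((gF)_1,\dots,(gF)_{n-1})$.}

Let $\wt X$ be the closed graph of the rational map on $X$ given by $I_Y(d)$. The system has no base points on $\wt X$, so $n$ general members meet there in dimension at most $b-1$. Suppose $n-1$ independent combinations of them vanish on some $Y'$ as in the statement. By hypothesis, the strict transform of $Y'$ is defined and is not contracted to a point. The remaining combination then vanishes on a $b$-dimensional subset of it, a contradiction.

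\emph{Step 2: relations on the tangent space.}

Let $Z\subset S_d^n$ be the closure of the set of $F$ that occur. Let $\wt Z$ be the $GL_n$-invariant open set of pairs for which Step 1 holds, $F$ is a smooth point of $Z$, and $Y\not\subset\operatorname{Sing}X$. The map $\wt Z\to Z$ has finite fibers.

Take $(F,Y)\in\wt Z$ and a general point $p\in Y$. The universal zero scheme in $Z\times X$ has dimension at least $\dim Z+b$ at $(F,p)$. Its tangent space is the kernel of a map $T_FZ\oplus T_pX\to K^n$, which thus has rank at most $j$. In particular, evaluation $\ev_p\colon T_FZ\to K^n$ is not surjective.

The annihilators of $\ev_p(T_FZ)$ form a vector bundle over a dense open subset of $Y$. Let $U(F,Y)\subset(K^n)^*$ be the span of its fibers; this does not change if the open set shrinks. Let $n'\ge1$ be the generic dimension of $U(F,Y)$, and put $n''=n-n'$.

The assignment $U$ is constructible and $GL_n$-equivariant. So there is a subvariety $\wt Z_1\subset\wt Z$, of codimension at most $n'n''$, on which $U$ is spanned by the first $n'$ coordinates. Write $F=(F',F'')$ accordingly. By generic smoothness, we may assume that $(F,Y)\mapsto F'$ is a smooth map from $\wt Z_1$ onto a smooth variety $Z'\subset S_d^{n'}$.

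Fix $F'\in Z'$ and a component of its fiber. The varieties $Y$ in this component give a family $\cH''$. It sweeps out a variety $X''\subset X\cap V(F')$, say of dimension $b+j''$. Counting dimensions gives
\begin{equation}\label{split}
nh-\dim\cH\ge\codim Z'+(n''h-\dim\cH'')-n'n''.
\end{equation}

\emph{Step 3: $\codim Z'\ge H_{n'}+n'j''$.}

Let $T'=T_{F'}Z'$. For each pair in the fiber, $T'$ lies in the projection of $T_FZ$. Choose an affine open subset of $X''$, inside a coordinate chart, on which $\ev_p(T')$ has constant rank. Choose $Y\in\cH''$ meeting it.

The annihilators of $\ev_p(T')$ form a vector bundle on this affine set. Its fibers over any dense open subset of $Y$ span $(K^{n'})^*$. So it has a section $(m_1,\dots,m_{n'})$ whose values at $n'$ points of $Y$ are independent. The restrictions $m_i|_Y$ are then linearly independent.

The map $(G_i)\mapsto\sum m_iG_i$, from $S_d^{n'}$ to functions on the affine set, kills $T'$. By Lemma \ref{cast}, its image restricts to a space of dimension at least $H_{n'}$ on $Y$.

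Choose combinations $\phi_1,\dots,\phi_{j''}$ of the $F_i$ that form a system of parameters of $\mathcal O_{X'',Y}$. The products $m_i\phi_l$ lie in the image and vanish on $Y$. They are linearly independent, because a dependence would give a relation among the $\phi_l$ with a unit coefficient. This proves Step 3.

\emph{Step 4: conclusion.}

If $n''=0$, then $\cH''$ is a point, and \eqref{split} and Step 3 finish the proof. Otherwise Step 1 gives $j''\le n''-1<j$, so the induction hypothesis applies to $\cH''$. Substituting it and Step 3 in \eqref{split}, we get
\[nh-\dim\cH\ge H_{n'}+(H_{j''+1}-n')+(n''-1-j'')(h-n').\]
For $1\le i\le n''$ we have $i+n'\le q+1\le e$, so $H_i\ge iN_d+n'$. Also $h\ge H_1$. The right side is therefore at least $H_{n'}+n''N_d\ge H_n$.
\end{proof}

\begin{Cor}\label{high}
Suppose $\cH$ is primitive, and put $d=d_k$. The sequence $d_1,\dots,d_k$ has a subsequence $\delta_1\le\dots\le\delta_{q+1}=d$ such that
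\[\sum_ih(\delta_i)-\dim\cH\ge H_n(d),\qquad\text{where } n=\#\{i:\delta_i=d\}.\]
\end{Cor}

\begin{proof}
Let $F_1,\dots,F_\ell$ be the forms of degree less than $d$ in a general pair, and write $\dim_YV(F_1,\dots,F_\ell)=b+u$. Primitivity gives $u+1\le k-\ell$. Let $J$ be the set of the $q-u$ indices $i\le\ell$ at which $\dim_YV(F_1,\dots,F_i)$ drops.

For each other $i\le\ell$, the form $F_i$ vanishes on a component of $V(F_1,\dots,F_{i-1})$ that contains $Y$. Given the earlier forms, this confines $F_i$ to finitely many subspaces of codimension at least $h(d_i)$, as in \cite[Lemma 3.3]{T1}. Hence fixing $F_1,\dots,F_\ell$ leaves a subfamily $\cH'$ with
\[\dim\cH'\ge\dim\cH-\sum_{i\in J}h(d_i).\]
It sweeps out a subvariety of $V(F_1,\dots,F_\ell)$ of dimension $b+j\le b+u$. By primitivity, Proposition \ref{core} applies. Since $H_{i+1}(d)-H_i(d)\le N_d\le h(d)$, it gives
\[\dim\cH'\le(j+1)h(d)-H_{j+1}(d)\le(u+1)h(d)-H_{u+1}(d).\]
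Take the degrees indexed by $J$ together with $u+1$ copies of $d$.
\end{proof}

\section{Partitioning by Span}
The goal of this section is the following comparison.

\begin{Prop}\label{prim}
Let $\cH$ be a primitive family in $\PP^r$ whose members have dimension $b$ and degree $e$, and span a $(b+q)$-plane with $q\ge2$. Put $d=d_k$ and $\epsilon=\min\{e,d\}$. Then:
\begin{enumerate}
\item[(a)] $\Psi(\cH)>\gamma_1$;
\item[(b)] $\Psi(\cH)\ge\gamma_\epsilon+b$;
\item[(c)] if $e>d$ and $d_1\ge16(b+6)$, then $\Psi(\cH)>\sum_iM_{d_i}-(b+2)(c-1)$.
\end{enumerate}
\end{Prop}

Let $\cH_0$ be a component of a general fiber of the map sending a member to its span. It is a primitive family in $\PP^{b+q}$, and
\[\Psi(\cH)\ge\Psi(\cH_0)-(b+q+1)(c-q).\]
Since $c-q\le k-q-1$, the three parts follow respectively from
\begin{align}
\Psi(\cH_0)&\ge\textstyle\sum_iN_{d_i}+q(k-q-1),\label{ga}\\
\Psi(\cH_0)&\ge\textstyle\sum_i(M_{d_i}-M_{d_i-\epsilon})-M_\epsilon+1-(q-1)(b+2)+b+(q-1)(k-q-1),\label{gb}\\
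\Psi(\cH_0)&\ge\textstyle\sum_iM_{d_i}+(q-1)(k-q).\label{gc}
\end{align}

\subsection{Combining the two bounds}
Take $\delta_1,\dots,\delta_{q+1}$ and $n$ from Corollary \ref{high}, applied to $\cH_0$. Define
\begin{gather*}
\theta(t)=\sum_{i=1}^{q+1}N_{\delta_i-t}-N_{t+1},\qquad P(x)=\sum_{\nu<x}\theta(t_\nu)-(q-1)(x+b),\\
C=\sum_{t<\epsilon}\theta(t)-(q-1)(b+2)+b,
\end{gather*}
where the sums over $\nu$ and $t$ start at $0$. The function $\theta$ is strictly decreasing, so $P$ is concave.

\begin{Lem}\label{num}
We have $\max\{P(e),H_n(d)\}\ge C$.
\end{Lem}

\begin{proof}
\emph{Case 1: $e\le d$.} Here
\[P(e)-C=\sum_{\nu=2}^{e-1}\bigl(\theta(t_\nu)-\theta(\nu)-(q-1)\bigr)-b.\]
For $2\le\nu\le q$ the summand is at least $b$, since $\theta(1)-\theta(2)\ge(q+1)b$. For $\nu>q$ it is nonnegative, since $\nu-t_\nu\ge q-1$. So $P(e)\ge C$. This computation uses only $3\le e\le d$.

From now on $e>d$. Summing $\theta$ gives
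\[C=D+2b+3-n,\qquad D=\sum_{i=1}^q\sum_{t=2}^{\delta_i}N_t.\]
The sum $D$ has $e_0=\sum_{i\le q}(\delta_i-1)$ terms. In $N_d+D$, the term $N_d$ occurs $n$ times and every other $N_t$ at most $q$ times. So the first $e_0+1$ terms of \eqref{seq} add up to at least $N_d+D$.

\emph{Case 2: $e>e_0$.} Then $H_n(d)\ge N_d+D$. This suffices: $N_d\ge2b+2$ if $d\ge3$, while if $d=2$ then $N_d\ge2b$ and $n=q+1\ge3$.

In the remaining cases $q+1\le e\le e_0$, so $d\ge3$. Put
\[B(x)=\sum_{\nu<x}(N_{d-t_\nu}-N_{t_\nu+1}),\qquad e_1=q(d-2)+2\ge d+q-1.\]
The terms with $1\le t_\nu\le d-2$ cancel, so $B(e_1+s)=-s(N_d-N_1)$ for $0\le s<q$. By concavity, $B\ge0$ on $[0,e_1]$.

For $x\ge d+q-1$, the inequality $t_\nu\le\nu-q+1$, valid for $\nu\ge q$, gives
\[\sum_{\nu<x}N_{\delta-t_\nu}\ge(q-1)N_{\delta-1}+\sum_{t<d}N_{\delta-t}.\]
Applying this to $\delta=\delta_1,\dots,\delta_q$, we find
\begin{equation}\label{dag}
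P(x)-C\ge(q-1)\Bigl(\sum_{i\le q}N_{\delta_i-1}-x+2\Bigr)+B(x)-b\qquad(x\ge d+q-1).
\end{equation}

\emph{Case 3: $e\le\min\{e_0,e_1\}$.} Let $x=\max\{e,d+q-1\}$, so that $x\le e_1$ and $x\le e_0+q-2$. We have $\sum_{i\le q}N_{\delta_i-1}\ge e_0+qb$. Then \eqref{dag} gives $P(x)-C\ge(q-1)(qb-q+4)-b\ge0$. The computation of Case 1 gives $P(d)\ge C$. By concavity, $P(e)\ge C$.

\emph{Case 4: $e_1<e\le e_0$.} Let $s=e-e_1\ge1$ and $\mu=e_0+1-e\ge1$. Since $e_0\le q(d-2)+n-1$, we have $s+\mu\le n-2\le q-1$.

All terms of \eqref{seq} after the first $e$ are at most $N_2$, so $H_n(d)\ge N_d+D-\mu N_2$. We are therefore done unless $N_d-N_1\le\mu N_2+b$. In that case \eqref{dag} gives
\[P(e)-C\ge(q-1)(n-1)(N_2-2)-s\mu N_2-(s+1)b,\]
where we used $e\le e_0$ and $N_{d-1}-(d-1)\ge N_2-2$. Now
\[(q-1)(n-1)\ge(s+\mu)(s+\mu+1)\ge4s\mu+(s+1),\]
and $N_2-2\ge\max\{N_2/4,b\}$. Hence $P(e)\ge C$.
\end{proof}

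\begin{proof}[Proof of \eqref{ga} and \eqref{gb}]
Each of the $k-q-1$ degrees $d_i$ outside the subsequence satisfies
\[h(d_i)\ge H_1(d_i)\ge\max\{N_{d_i}+q,\ M_{d_i}-M_{d_i-\epsilon}+q-1\}.\]
For the second bound, note that $N_{d_i-t_\nu}\ge N_{d_i-\nu}$, with strict inequality for $2\le\nu\le q$.

The rest of $\Psi(\cH_0)$ is $\sum h(\delta_i)-\dim\cH_0$. By Corollary \ref{high}, it is at least $H_n(d)\ge\sum N_{\delta_i}$, which proves \eqref{ga}. By Lemmas \ref{cast} and \ref{low}, it is also at least $P(e)$. So it is at least $C$, which proves \eqref{gb}.
\end{proof}

\subsection{Varieties of degree greater than $d_k$}
\begin{proof}[Proof of \eqref{gc}]
For general $Y\in\cH_0$ and $1\le j\le q$, let $a_j$ be the least $t$ with $\dim_YV(I_Y(t))\le b+q-j$. Then $Y$ is a component of the zero set of general forms of degrees $a_1,\dots,a_q$ in its ideal. The equality case of \eqref{count} gives $\dim\cH_0\le\sum_jh(a_j)$.

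For $0\le t\le d$, put
\[u_t=\#\{j:a_j\ge t\},\qquad w_t=\#\{i:d_i\ge t\}-u_t,\qquad\sigma_t=h(t)-h(t-1)-N_t.\]
The forms of degree less than $t$ in the ideal of $Y$ vanish on a variety of dimension $b+u_t$ containing $Y$. So primitivity forces $w_t\ge1$. We have
\[\Psi(\cH_0)-\sum_iM_{d_i}\ge\sum_{t=0}^dE_t,\qquad E_t=w_t\sigma_t-u_tN_t.\]

Put $\alpha=a_{q-1}$ and $\alpha'=a_q$. In degrees below $\alpha$, the function $h$ agrees with the Hilbert function of a $(b+2)$-fold containing $Y$. In degrees below $\alpha'$, it agrees with that of a $(b+1)$-fold $X\supset Y$. Apply \eqref{delta} to $Y$, using $e>d$, and to these two varieties. (If $q=2$, the first is the whole space.) We get $\sigma_t\ge0$ for all $t\le d$, and
\[\sigma_t\ge\begin{cases}N_{t-1}&\text{if }t\le d/2\text{ or }t<\alpha',\\ N_{t-1}+N_{t-2}&\text{if }t<\alpha'\text{ and }\deg X\ge3,\\ (q-1)M_{t-1}&\text{if }t<\alpha.\end{cases}\]

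\emph{Case 1: $\deg X\ge3$, or $w_t\ge2$ whenever $\alpha<t<\alpha'$.}
Let $T=8(b+1)$. For $t\ge T$ we have $M_{t-1}=\frac{t}{b+1}N_t\ge8N_t$, and for $t\ge T-1$ we have $N_{t-1}\ge\frac89N_t$. So for $T\le t\le d$,
\[E_t\ge\begin{cases}3qN_t&\text{if }t<\alpha,\\ \frac23N_t&\text{if }\alpha<t<\alpha',\\ \frac q3N_t&\text{if }\alpha<t\le d_1/2,\\ 0&\text{if }t>\alpha'.\end{cases}\]
The third line uses $u_t\le1$ and $w_t\ge q$. Also $E_\alpha\ge-qN_\alpha$, and $E_{\alpha'}\ge-N_{\alpha'}$ if $\alpha'>\alpha$.

If $\alpha>T$, then $E_{\alpha-1}\ge qN_\alpha+N_{\alpha+2}$. This offsets $E_\alpha$, and also $E_{\alpha'}$ when $\alpha'\le\alpha+2$. If $\alpha'\ge\max\{\alpha,T\}+3$, then $E_{\alpha'-1}+E_{\alpha'-2}\ge N_{\alpha'}$ offsets $E_{\alpha'}$. This accounts for every negative $E_t$ with $t\ge T+3$.

The terms $u_tN_t$ with $t\le T+2$ add up to at most $qM_{T+2}\le10qN_{T+3}$. Since $d_1/2\ge T+40$, the interval $[T+3,d_1/2]$ contains $30$ integers other than $\alpha-1,\alpha,\alpha'-2,\alpha'-1,\alpha'$. Each has $E_t\ge\frac q3N_{T+3}$, so together they offset these terms. We are left with $\sum E_t\ge w_1\sigma_1=(k-q)(q-1)$.

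\emph{Case 2: $X$ is a quadric and $w_t=1$ for some $\alpha<t<\alpha'$.}
Then $q=2$ and $d_{k-2}<\alpha'$. Let $\omega_i$ be the number of monomials of degree $i$ in $b-1$ variables, and put
\[\Phi(x,y)=\sum_{i=0}^{\min\{x,y\}}\omega_i(x-i+1)(y-i+1).\]
Then $\Phi(t,t)=M_t+M_{t-1}=h_X(t)$ and $\Phi(t-1,t)=2M_{t-1}$. There are integers $0\le m\le m'$ with $m+m'=e$ such that
\[h^0(\mathcal O_X(Y))=\Phi(m,m'),\qquad h^0(\mathcal O_X(-Y)(t))=\Phi(t-m',t-m).\]
This follows from the description of divisors on quadrics \cite[Exercise II.6.5]{Ha}. In rank at least $5$, $Y$ is a complete intersection and $m=m'$. In rank $4$, $X$ is a cone over $\PP^1\times\PP^1$ and $(m,m')$ is the bidegree. In rank $3$, $Y$ is equivalent to $e$ rulings and $m=\lfloor e/2\rfloor$. In each case $m'=\alpha'$.

The function
\[\chi(t)=h(t)-M_t=M_{t-1}-\Phi(t-m',t-m)\]
is nondecreasing for $t\le d$, because $\sigma_t\ge0$. Primitivity gives $d_{k-1}\ge m'$, and also $d_k>m'$ if $m=m'$. If $m<m'$, then
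\[2\chi(m')-\Phi(m,m')\ge(m'-m-1)(m'+1)-2(m'-m+1)\ge-4.\]
If $m=m'$, then $\chi(m)+\chi(m+1)-\Phi(m,m)=-(b+4)$. In both cases, $\chi(d_{k-1})+\chi(d_k)\ge\Phi(m,m')-(b+4)$.

Finally, $\dim\cH_0\le\binom{b+4}{2}+\Phi(m,m')$. Since $d_1\ge16(b+6)$, we conclude that
\[\Psi(\cH_0)-\sum_iM_{d_i}\ge(k-2)M_{d_1-1}-\binom{b+4}{2}-(b+4)\ge k-2.\qedhere\]
\end{proof}

\section{Reduction to Primitive Families}
\subsection{Standard loci}
Let $\gamma^f_\epsilon$ denote $\gamma_\epsilon$ computed for the dimension $b+f$ and the degrees $d_1,\dots,d_{k-f}$.

\begin{Lem}\label{standard}
We have $\codim L_b(f)=\lambda_f$ and
\[\codim\Sigma_b(f,\epsilon)=\gamma_\epsilon^f-\tau_f+\#\{j>k-f:d_j=\epsilon\}.\]
The latter is a strictly concave function of $\epsilon\in[1,d_{k-f}]$.
\end{Lem}

\begin{proof}
Let $(a_1,\dots,a_c)$ be the defining degrees, and let $h$ be the Hilbert function of a smooth complete intersection $Y$ of this type. By \eqref{count}, such varieties form a family of dimension $\sum h(a_j)$. Since $a_j\le d_{k-c+j}$, a general tuple in the ideal of $Y$ generates that ideal at the generic point of $Y$. So the codimension is $\sum h(d_i)-\sum h(a_j)$, and the last $f$ terms of the two sums cancel.

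For $t\le d_{k-f}$ we have $h(t)=h'(t)-\#\{j>k-f:d_j=t\}$, where $h'$ is the Hilbert function for the type $(a_1,\dots,a_{c-f})$. Both formulas follow.

Write $N'_t=\binom{t+b+f}{b+f}$, with $N'_t=0$ for $t<0$. The increment of the codimension from $\epsilon$ to $\epsilon+1$ is
\[\sum_{i\le k-f}N'_{d_i-\epsilon}-N'_{\epsilon+1},\]
with two corrections: the first increment is smaller by $c-f-1$, and the last is larger by at most $f$. The displayed expression falls by at least $b+f$ at each step, and by a further $k-f$ at the first step. So the increments strictly decrease.
\end{proof}

\subsection{Discarding forms}
\begin{Prop}\label{reduce}
Let $Z\subset W$ be closed and irreducible. Suppose that, for general $F\in Z$, the set $V(F)$ has a component of dimension $b$ and degree at least $e$. Then one of the following holds.
\begin{enumerate}
\item $Z$ lies in a standard locus of weight at least $e$.
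\item There are $f\le c-2$ and $\epsilon\ge3$ with $\epsilon\,d_{k-f+1}\cdots d_k\ge e$ such that
\[\dim Z<\dim\Sigma_b(f,1),\qquad\dim Z<\dim\Sigma_b(f,\min\{\epsilon,d_{k-f}\}).\]
If $\epsilon>d_{k-f}$ and $d_1\ge16(r+4)$, then also $\dim Z<\dim L_{b+1}(f)$.
\end{enumerate}
\end{Prop}

\begin{proof}
Let $Y$ be such a component of $V(F)$. Take the largest $f\le c-1$ for which there are $g\in G$ and a $(b+f)$-fold $Y'\supset Y$ on which $(gF)_1,\dots,(gF)_{k-f}$ vanish. Then $Y'$ is a component of the zero set of these forms. Put $\epsilon=\deg Y'$. B\'ezout's theorem gives $\deg Y\le\epsilon\,d_{k-f+1}\cdots d_k$.

If $Y'$ lies in a $(b+f+1)$-plane, then $\epsilon\le d_{k-f}$ and $F\in\Sigma_b(f,\epsilon)$. Otherwise $f\le c-2$ and $\epsilon\ge3$. In this case the maximality of $f$ says that $Y'$ and the first $k-f$ forms of $gF$ are a primitive pair.

The degree of $Y'$ is bounded, so the possible $Y'$ lie in finitely many families. Since $Z$ is irreducible, either (1) holds or $Z$ lies in the closure of
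\[G\cdot\Bigl(Z(\cH)\times\prod_{i>k-f}S_{d_i}\Bigr).\]
Here $\cH$ is a single family of $(b+f)$-folds, primitive for $d_1,\dots,d_{k-f}$, whose members have codimension at least $2$ in their spans. The set in parentheses is stable under a parabolic subgroup of $G$ of codimension $\tau_f$. Hence $\codim Z\ge\Psi(\cH)-\tau_f$.

Now apply Proposition \ref{prim} in dimension $b+f\le r-2$, and compare with Lemma \ref{standard}. The margin $b+f$ in part (b) exceeds the last term in that lemma, which is at most $f$. This gives (2).
\end{proof}

\subsection{Completion of the proofs}
A standard locus of weight at least $e$ lies in $Z_{b,e}$. So does $Z_{b+1}$, by Bertini's theorem.

\begin{proof}[Proof of Theorem \ref{main}]
Suppose $\dim V(F)>b$. As $j$ runs from $0$ to $k$, the number $\dim V(F_1,\dots,F_{k-j})-j$ falls by at most one at each step and ends at $r-k<b$. So it equals $b$ for some $j\ge1$. Replace the last $j$ forms by general ones. The new zero set has dimension $b$, and by Bertini's theorem it has a $b$-dimensional component of degree at least $d_k\ge e$. Thus $\dim V(F)=b$ for the general $F$ in each component of $Z_{b,e}$.

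Apply Proposition \ref{reduce} to a largest component. Alternative (2) is impossible, because $\Sigma_b(f,\min\{\epsilon,d_{k-f}\})$ has weight at least $e$ when $e\le d_k$. So the largest components are the standard loci of least codimension among those of weight at least $e$.

The standard loci of weight at least $e$ are the $\Sigma_b(0,\epsilon)$ with $\epsilon\ge e$ and all those with $f\ge1$. By strict concavity, the minimum is attained only at endpoints of these ranges of $\epsilon$. The endpoints give $\Sigma_b(0,e),L_b(1),\dots,L_b(c)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{alle}]
Let $Z$ be a largest component of $Z_{b,e}$. If $Z\subset Z_{b+1}$, then it is a largest component of $Z_{b+1}$. It is then some $L_{b+1}(f)$, by Theorem \ref{main}, or trivially if $b+1=r$.

Otherwise Proposition \ref{reduce} applies. Alternative (2) would give a larger subset of $Z_{b,e}$, namely $\Sigma_b(f,\epsilon)$ if $\epsilon\le d_{k-f}$, and $L_{b+1}(f)$ if not. So $Z$ is standard of weight at least $e$.
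\end{proof}

\section{Application: The Second Largest Component}
We first decide which standard loci are components.

\begin{Lem}\label{comp}
If $\epsilon\le d_{k-f-1}$ or $\epsilon=d_{k-f}$, then $\Sigma_b(f,\epsilon)$ is a component of $Z_b$. Two such loci of different weights are distinct. If $d_{k-f-1}<\epsilon<d_{k-f}$, then $\Sigma_b(f,\epsilon)\subset L_b(f+1)$.
\end{Lem}

\begin{proof}
In the last case, $F_1,\dots,F_{k-f-1}$ lie in the ideal of the linear generators, which gives the inclusion.

In the other cases, let $F$ be a general tuple in the ideal of a general complete intersection $Y$ of the given type. We claim that $V(F)\setminus Y$ has dimension less than $b$. This is clear for $L_b(c)$. Since $\Sigma_b(f,d_{k-f})=\Sigma_b(f+1,1)$ for $f<c-1$, we may assume $\epsilon\le d_{k-f-1}$.

Let $\Lambda$ be the $(b+f+1)$-plane cut out by the first $c-f-1$ generators, and let $Y'\subset\Lambda$ be cut out by the next one. Off $\Lambda$, all $k$ forms move without base points. On $\Lambda\setminus Y'$, at least $f+2$ of them do. On $Y'$, the last $f$ forms cut out $Y$. This proves the claim. In particular $F$ determines $Y$, and so determines the weight.

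Now take a smooth curve mapping to $Z_b$ and passing through $F$. After a base change, the zero schemes $V(F_t)$ contain a flat family whose general member $Y_t$ is a $b$-dimensional variety. The limit at $F$ is supported on $Y$. It is generically reduced, because $V(F)$ is generically reduced along $Y$. As $Y$ is smooth, the limit equals $Y$ by Hironaka's lemma \cite[Lemma III.9.12]{Ha}.

Small embedded deformations of a positive dimensional complete intersection are complete intersections of the same type \cite[Section 4.6.1]{Se}. So the whole curve maps into $\Sigma_b(f,\epsilon)$, which is therefore a component.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
(1) By the proof of Theorem \ref{main}, Proposition \ref{reduce} applies to every component of $Z_b$. A nonstandard component falls under alternative (2). It is thus smaller than $\Sigma_b(f,1)$ and than some $\Sigma_b(f,\epsilon)$ with $\epsilon\ge2$. By Lemma \ref{comp}, these lie in two different standard components.

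(2) We have $Z_b\setminus L_b(0)\subset Z_{b,2}$. By Lemma \ref{comp}, the loci $\Sigma_b(0,2),L_b(1),\dots,L_b(c)$ are components of $Z_b$ other than $L_b(0)$. Now apply Theorem \ref{main} with $e=2$.

(3) Here $\gamma_1=k(d+1)-2(r-1)$ and $\gamma_2=k(2d+1)-3r+1$. Their difference is $kd-r-1>0$. For $m=f+1\ge2$, put $\rho=\binom{d+m}{m}-2md+m$. Then
\[\lambda_f-\gamma_2=\rho+(k-m)\bigl(\rho+2(m-1)(d-1)-2\bigr)-(r-m)(m-2).\]
If $m\ge3$, the inequality $\binom{d+m}{m}\ge1+md+\binom m2\binom d2$ gives $\rho\ge1$. Since $k\ge r\ge m$, it follows that $\lambda_f>\gamma_2$. If $m=2$, then $\rho=(d-2)(d-3)/2\ge0$, so $\lambda_1>\gamma_2$ for $d\ge3$. Finally, if $d=2$, then $L_1(1)$ is itself the locus given by conics.
\end{proof}

\end{document}
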